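\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[left=3cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{cond}[lemma]{Condition}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\diag{diag}
\newcommand\m{\mathfrak m}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\A{\mathbb A}
\newcommand\Gm{\mathbb G_m}
\newcommand\TT{\mathbb T}
\newcommand\HH{\mathrm H}
\newcommand\sh{\mathrm{sh}}
\let\eps\varepsilon

\title{Flat local-global principle for congruence subgroups of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Suslin's local-global principle for congruence subgroups from Zariski coverings to \'etale and flat ones. Let $I$ be an ideal of a commutative ring $R$. Let $G$ be a Chevalley--Demazure group scheme with an irreducible root system of rank at least $2$ or, more generally, an isotropic reductive group over $R$ of local isotropic rank at least $2$. Denote by $E$ its elementary subgroup.

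\begin{thm*}
Let $S$ be a faithfully flat finitely presented $R$-algebra. Suppose that the image of $g\in G(R[X],XR[X])$ lies in $E(S[X],IS[X])$. Then a positive power of $g$ lies in $E(R[X],IR[X])$. If $S$ is smooth over $R$, or if $R$ contains $\Q$, then so does $g$ itself.
\end{thm*}

We also show that the last assertion fails for finite flat coverings in every positive characteristic, and that it fails in characteristic zero without finite presentation. For Zariski coverings the theorem is due to H.~Apte and A.~Stepanov (Chevalley groups) and to V.~Petrov and A.~Stavrova ($I=R$).
\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this article is to find the coverings for which Suslin's local-global principle (LGP) holds. The LGP says that an element $g\in G(R[X])$ with $g(0)=1$ is elementary if it is elementary locally on $\Spec R$. It was proved for $\SL_n$ by Suslin~\cite{Su}, following Quillen's patching theorem~\cite{Qpatch}. Other split groups were treated by Suslin--Kopeiko~\cite{SK}, Abe~\cite{Abe}, and Grunewald--Mennicke--Vaserstein~\cite{GMV}, and isotropic reductive groups by Petrov and Stavrova~\cite{PS}. The relative LGP is due to Apte, Chattopadhyay, and Rao~\cite{ACR} for classical groups. Apte and Stepanov~\cite[Theorem~7.1]{AS} proved it for Chevalley groups, assuming for the types $C_2$ and $G_2$ that $\mathbb F_2$ is not a residue field of $R$. See Stepanov~\cite{Step} for later improvements, and Basu--Singh~\cite{BS} and Bhaumik~\cite{Bh} for graded versions.

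In all these results the word ``locally'' refers to the Zariski topology. We settle the question for the three standard finer topologies. For a Chevalley group of rank at least $2$ and the category of algebras over a ring $K\ne0$, Theorems~\ref{LG} and~\ref{sharp} give the following answer.
\begin{itemize}
\item The relative LGP always holds for the \'etale topology.
\item It holds for the fppf topology if and only if $K$ contains $\Q$. Up to torsion, it always holds for this topology.
\item It never holds for the fpqc topology.
\end{itemize}
The positive results are proved for isotropic reductive groups. They also cover finite flat coverings of degree $d$ outside a finite set of primes, which depends only on $d$ and the root system, and all Noetherian faithfully flat coverings of excellent $\Q$-algebras. Our set of primes is not explicit, and we do not know whether it suffices to invert $d$.

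For the stable general linear group, \'etale descent is a theorem of van der Kallen~\cite{vdK}. Flat descent in characteristic zero then follows from the transfer and the module structure on $NK_1$, see~\cite{Wei}. Transfers increase the size of matrices, so these arguments do not apply to a fixed group $G$.

Our main tool is the Liouville principle (Lemma~\ref{Liouville}): a class in non-stable $K_1$ which has no poles on the projective line and vanishes at infinity is trivial. It is a consequence of the gluing theorem of Suslin, Abe, and Stavrova~\cite{St}. We apply it to the values of $g$ at suitable rational functions. One choice of a function gives \'etale descent. Another shows that the class of $g(a)$ depends polynomially on $a$, which controls torsion. Finally, we prove that in characteristic zero an element which is stably elementary in all fundamental representations has an elementary power, after an extension of scalars. This allows us to use the stable transfer.

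Only the last step, performed in section~\ref{stabilization}, uses $\A^1$-homotopy theory. A reader interested in the \'etale case may stop after section~\ref{etale}.

\section{Notation and preliminaries}\label{notation}

Rings and algebras are commutative and unital. We write $A_s$ for the principal localization of a ring $A$ at $s$, and $A_\m^\sh$ for the strict henselization at a maximal ideal $\m$.

Let $G$ be a reductive group scheme over a ring $R$ whose geometric fibres have root system $\Phi\ne\varnothing$. \emph{We always assume the following condition of~\cite{PS,St}.}

\begin{cond}\label{cond}
$G$ has a strictly proper parabolic subgroup $P$, i.\,e.\ one which intersects properly every nontrivial semisimple normal subgroup. For every maximal ideal $\m$ of $R$, every nontrivial semisimple normal subgroup of $G_{R_\m}$ contains $\Gm^2$.
\end{cond}

The condition is preserved by base change. For a Chevalley group it means that $\Phi$ has no components of type $A_1$, and then we take for $P$ the standard Borel subgroup.

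Let $U^+$ and $U^-$ be the unipotent radicals of $P$ and of an opposite parabolic subgroup. Let $J$ be an ideal of an $R$-algebra $A$.
\begin{itemize}
\item $G(A,J)$ is the kernel of $G(A)\to G(A/J)$, and similarly for $U^\pm$.
\item $E(A)$ is the group generated by $U^\pm(A)$. Its elements are called elementary.
\item $E(A,J)$ is the normal closure of the groups $U^\pm(A,J)$ in $E(A)$.
\end{itemize}
For Chevalley groups these are the groups considered in~\cite{AS}. They commute with filtered colimits and finite products of rings. As schemes, $U^\pm$ are isomorphic to vector bundles~\cite[XXVI, 2.5]{SGA}, so $E$ takes surjections to surjections.

Fix finitely many generators of the algebra $R[G]$ which vanish at the identity. Their values at $g\in G(A)$ are called the \emph{coordinates} of $g$. Thus, $g\in G(A,J)$ if and only if its coordinates lie in $J$, and $g$ is defined over a subalgebra of $A$ if and only if its coordinates lie in this subalgebra.

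The next lemma collects known results. Items (1)--(3) are taken from~\cite[Theorem~1, Lemmas~14, 15, 17]{PS}, see also~\cite[\S2]{St}. Item (4) is~\cite[Theorem~1.1]{St}.

\begin{lemma}\label{known}
Let $A$ be an $R$-algebra and $g\in G(A[X],XA[X])$.
\begin{enumerate}
\item $E(A)$ does not depend on the choice of a strictly proper parabolic subgroup of $G_A$ and is normal in $G(A)$. We put $K_1^G(A)=G(A)/E(A)$.
\item If $g\in E(A_\m[X])$ for all maximal ideals $\m$ of $A$, then $g\in E(A[X])$.
\item If $R$ is local, $s\in A$, and $g\in E(A_s[X])$, then $g(s^LX)\in E(A[X])$ for large $L$.
\item Classes in $K_1^G(A[t])$ and $K_1^G(A[t^{-1}])$ with the same image in $K_1^G(A[t,t^{-1}])$ come from one class in $K_1^G(A)$.
\end{enumerate}
\end{lemma}

Here and below an element and its images are denoted by the same letter. For $g\in G(R[X],XR[X])$ we shall use the element
\begin{equation}\label{delta}
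\delta(T,Y)=g(T+Y)\,g(T)^{-1}\in G(R[T,Y],YR[T,Y]).
\end{equation}

\section{Doubling principle}

Relative questions are reduced to absolute ones by the classical construction of the double ring, see~\cite{Stein,Mil}. Put $D(A,J)=\{(a,b)\in A\times A\mid a-b\in J\}$. This is an $A$-algebra via the diagonal. Its points in an affine scheme are pairs of $A$-points congruent modulo $J$. If $A'$ is flat over $A$, then $A'\otimes_AD(A,J)=D(A',JA')$.

\begin{lemma}\label{double}
An element $g\in G(A,J)$ lies in $E(A,J)$ if and only if $(1,g)\in E(D(A,J))$. Moreover, $[E(A),G(A,J)]\le E(A,J)$.
\end{lemma}

\begin{proof}
Put $D=D(A,J)$. If $x\in U^\pm(A,J)$ and $e\in E(A)$, then $(1,e^{-1}xe)=(e,e)^{-1}(1,x)(e,e)\in E(D)$. Conversely, the two projections $E(D)\to E(A)/E(A,J)$ agree on $U^\pm(D)$, so they are equal. This proves the first assertion. For the second, note that $(1,[e,g])=[(e,e),(1,g)]\in E(D)$ by normality.
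\end{proof}

\section{Liouville principle}

Let $A$ be an $R$-algebra, $B=A[t]$, and let $f\in B$ be a monic polynomial of positive degree. Denote by $\hat B$ the $f$-adic completion of $B$. Then $B_f$ and $\hat B$ are subrings of $\hat B_f=\hat B[1/f]$ with intersection $B$. Put $u=t^{-1}$. Expansion at infinity embeds $B_f$ into $A((u))$. We start with a standard approximation lemma.

\begin{lemma}\label{approx}
$E(\hat B_f)\subseteq E(B_f)\,G(\hat B,f\hat B)$.
\end{lemma}

\begin{proof}
The sets $f^j\hat B$ define a ring topology on $\hat B_f$ in which $B_f$ is dense. Then $G(\hat B_f)$ is a topological group with the open subgroup $G(\hat B,f\hat B)$. Since $U^\pm$ are vector bundles, $U^\pm(B_f)$ is dense in $U^\pm(\hat B_f)$. Hence $E(B_f)$ is dense in $E(\hat B_f)$.
\end{proof}

\begin{lemma}\label{Horrocks}
If $h\in G(B)$ lies in $E\bigl(A((u))\bigr)\,G(A[[u]],uA[[u]])$, then $h\in E(B)$. In particular, $G(B)\cap E(B_f)=E(B)$.
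\end{lemma}

\begin{proof}
Apply Lemma~\ref{approx} to the polynomial $u\in A[u]$. We get $h=eh'$ with $e\in E(A[u,u^{-1}])$ and $h'\in G(A[[u]],uA[[u]])$. The coordinates of $h'=e^{-1}h$ are Laurent polynomials, so $h'\in G(A[u],uA[u])$. By Lemma~\ref{known}(4) the classes of $h$ and $h'$ come from one class in $K_1^G(A)$. Evaluating $h'$ at $u=0$, we see that this class is trivial.
\end{proof}

\begin{lemma}[Liouville Principle]\label{Liouville}
Suppose that $\gamma\in G(B_f)$ lies in $E(\hat B_f)\,G(\hat B)$ and in $G(A[[u]],uA[[u]])$. Then $\gamma\in E(B_f)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{approx} we have $\gamma=eh$ with $e\in E(B_f)$ and $h\in G(\hat B)\cap G(B_f)=G(B)$. Now Lemma~\ref{Horrocks} applies to $h=e^{-1}\gamma$.
\end{proof}

\section{\'Etale descent}\label{etale}

Suppose that $g$ becomes elementary after adjoining a simple root of a polynomial $f$. The next lemma shows that the value of $g$ at a suitable fraction with denominator $f$ has no poles modulo elementary factors. The point is that an elementary factorization can be lifted modulo any power of $f$ without increasing its degree.

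\begin{lemma}\label{nopoles}
Let $R$ be local, $B=R[t]$, and $f,s\in B$, where $f$ is monic and $S=B_s/fB_s$ is \'etale over $R$. Suppose that $g\in G(R[X],XR[X])$ is elementary over $S[X]$. Then for some $L\ge1$
$$g(T+s^LY/f)\in E(B_f[T,Y])\,G(B[T,Y]).$$
\end{lemma}

\begin{proof}
Choose a polynomial algebra $Q$ over $R$ and a surjection $Q\to S$ with kernel $J$. The element $\delta$ of~(\ref{delta}) is elementary over $S[T,Y]$. Lift it to $w\in E(Q[T,Y])$. Replacing $w$ by $w(T,Y)w(T,0)^{-1}$, we may assume that $w(T,0)=1$. Then $\delta=w\eps$ in $G(Q[T,Y])$, where the coordinates of $\eps$ lie in $YJ[T,Y]$. Let $m\ge1$ bound their degrees in $Y$.

Since $S$ is \'etale, the homomorphism of $R$-algebras $B_s/f^mB_s\to S$ has a section. Lift the composite $Q\to S\to B_s/f^mB_s$ to an $R$-algebra homomorphism $Q\to B_s$. It takes $J$ into $f^mB_s$, and it does not change $\delta$, which is defined over $R$. Thus $\delta=w\eps$ over $B_s[T,Y]$, where $w$ is elementary and each coordinate of $\eps$ has the form
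$$f^m(b_1Y+\dots+b_mY^m),\qquad b_j\in B_s[T].$$
Therefore, $\eps_1=\eps(T,Y/f)$ belongs to $G(B_s[T,Y],YB_s[T,Y])$.

For large $L$ the element $\eps_1(T,s^LY)$ is the image of some $\eps_2\in G(B[T,Y],YB[T,Y])$. Indeed, after a substitution $Y\mapsto s^LY$ the coordinates lift to $YB[T,Y]$. The values of the finitely many equations of $G$ on these lifts are divisible by $Y$ and are killed by a power of $s$, so they vanish after one more such substitution.

The element $\delta(T,s^LY/f)\,\eps_2^{-1}\in G(B_f[T,Y],YB_f[T,Y])$ becomes elementary when $s$ is inverted. By Lemma~\ref{known}(3), increasing $L$ and dilating $\eps_2$ accordingly, we may assume that it lies in $E(B_f[T,Y])$. It remains to multiply it on the right by $\eps_2\,g(T)$.
\end{proof}

\begin{thm}[\'Etale Local-Global Principle]\label{EtaleLG}
Let $I$ be an ideal of $R$ and $g\in G(R[X],XR[X])$. If $g\in E(R_\m^\sh[X],IR_\m^\sh[X])$ for all maximal ideals $\m$ of $R$, then $g\in E(R[X],IR[X])$.
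\end{thm}

\begin{proof}
First, let $I=R$. By Lemma~\ref{known}(2) we may assume that $R$ is local with maximal ideal $\m$. By the local structure of \'etale algebras, $g$ is elementary over $S[X]$ for an algebra $S=B_s/fB_s$ as in Lemma~\ref{nopoles} with $S/\m S\ne0$. Take $L$ from that lemma and put $n=\deg f$.

Since $S/\m S\ne0$, the remainder of $s^L$ modulo $f$ has a nonzero image in $(R/\m)[t]$. Let $n-1-j$ be the degree of this image, and let
$$r=qf+t^js^L$$
be the remainder of $t^js^L$ modulo $f$. Then $r$ has degree $n-1$ and an invertible leading coefficient. Put $A=R[X]$. Substituting $T=qX$ and $Y=t^jX$ in Lemma~\ref{nopoles}, we obtain
$$g(Xr/f)\in E(A[t]_f)\,G(A[t]).$$
On the other hand, $r/f\in uR[[u]]$ and $g(0)=1$, so $g(Xr/f)\in G(A[[u]],uA[[u]])$. By the Liouville principle $g(Xr/f)\in E(B_f[X])$.

Now invert $r$ and substitute $Xf/r$ for $X$. This gives $g\in E(A[t]_{fr})$. The polynomial $fr$ is monic up to a unit, so $g\in E(A[t])$ by Lemma~\ref{Horrocks}. Putting $t=0$, we get $g\in E(R[X])$.

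For an arbitrary $I$, the hypothesis and faithful flatness show that the coordinates of $g$ lie in $IR[X]$. The ring $D=D(R,I)$ is integral over $R$. Hence its strict henselization at any maximal ideal is an algebra over $R_\m^\sh\otimes_RD=D(R_\m^\sh,IR_\m^\sh)$ for some $\m$. By Lemma~\ref{double} the absolute case applies to $(1,g)\in G(D[X])$, and the same lemma then gives $g\in E(R[X],IR[X])$.
\end{proof}

\section{Polynomiality principle}\label{polynomiality}

In this section $R$ is a local ring with infinite residue field, $G$ is a simply connected Chevalley group, and $g\in G(R[X],XR[X])$. For an element $y$ of an $R$-algebra $A$ denote by $\langle y\rangle$ the class of $g(y)$ in $K_1^G(A)$. For classical groups the following observation is due to Rao and Sharma~\cite{RS}.

\begin{lemma}\label{central}
The classes $\langle y\rangle$ are central in $K_1^G(A)$.
\end{lemma}

\begin{proof}
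Let $b\in G(A)$. Since $G$ and $E$ coincide on local rings, the commutator $[g(yT),b]$ is elementary locally on $\Spec A$. It is elementary by Lemma~\ref{known}(2). Put $T=1$.
\end{proof}

We write the centre of $K_1^G(A)$ additively. For a function $\varphi$ from $A$ to an abelian group put $(\Delta_z\varphi)(y)=\varphi(y+z)-\varphi(y)$.

\begin{thm}[Polynomiality Principle]\label{poly}
There exists $n\ge1$ such that $\Delta_{y_1}\cdots\Delta_{y_n}\langle\,\cdot\,\rangle=0$ for every $R$-algebra $A$ and all $y_1,\dots,y_n\in A$.
\end{thm}

\begin{proof}
Let $m\ge0$ bound the degrees in $T$ of the coordinates of $\delta(T,Y)$. These coordinates are divisible by $Y$. Hence, for a variable $v$,
\begin{equation}\label{regular}
\delta(z,z')\in G(A[[v]])\quad\text{whenever }z\in v^{-1}A[[v]]\text{ and }z'\in v^mA[[v]].
\end{equation}
Put $n=m+2$ and choose $a_0,\dots,a_n\in R$ with invertible differences. Set
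$$f=\prod_{i=1}^n(t-a_i),\qquad \phi_0=\frac1f,\qquad \phi_i=\frac{(t-a_i)^{m+1}}f\quad(1\le i\le n).$$
Given $y_0,\dots,y_n\in A$, put $z_i=y_i\phi_i(t)/\phi_i(a_0)$. For $J\subseteq\{1,\dots,n\}$ put $z_J=z_0+\sum_{j\in J}z_j$. Consider the product, taken in any order,
$$\gamma=\prod_Jg(z_J)^{(-1)^{|J|}}\in G(A[t]_f).$$

Fix $i\ge1$ and let $v=t-a_i$. Then $z_i\in v^mA[[v]]$, and all $z_J$ lie in $v^{-1}A[[v]]$. By Lemma~\ref{central} we may reorder the factors modulo the elementary subgroup. Pairing $J$ with $J\cup\{i\}$, we see that $\gamma$ has the same class as a product of the elements $\delta(z_J,z_i)^{\pm1}$ with $i\notin J$. By~(\ref{regular}) this product lies in $G(A[[v]])$.

The $f$-adic completion of $A[t]$ is $\prod_{i=1}^nA[[t-a_i]]$, so $\gamma$ satisfies the first hypothesis of the Liouville principle. It satisfies the second one because all $\phi_i$ vanish at infinity. Thus $\gamma\in E(A[t]_f)$. Substituting $t=a_0$, we get
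$$\sum_J(-1)^{|J|}\Bigl\langle y_0+\sum_{j\in J}y_j\Bigr\rangle=0,$$
as required.
\end{proof}

\begin{cor}\label{torsion}
If an integer $c\ge1$ is invertible in $R$ and $g^c\in E(R[X])$, then $g\in E(R[X])$.
\end{cor}

\begin{proof}
Take $A=R[X]$. All classes $\langle y\rangle$ are killed by $c$. Let $n\ge1$ be minimal such that all $n$-th differences of $\langle\,\cdot\,\rangle$ on $A$ vanish. Suppose that $n\ge2$. Then $\Delta_{y_1}\cdots\Delta_{y_{n-1}}\langle\,\cdot\,\rangle$ is a constant function, and its value is therefore additive in $y_1$. Since $y_1=c\,(y_1/c)$, this value is zero, contrary to minimality. Hence $n=1$ and $\langle X\rangle=\langle0\rangle=0$.
\end{proof}

\section{Stabilization principle}\label{stabilization}

Now let $G$ be the simply connected Chevalley--Demazure group scheme of type $\Phi$ over $\Z$, and let $l$ be its rank. Denote by $\rho_1,\dots,\rho_l$ its representations on the Weyl modules with fundamental highest weights. Adding trivial summands, we regard them as homomorphisms to $\SL_n$ for one $n\ge3$, and hence to $\SL_N$ for every $N\ge n$. In suitably ordered weight bases $U^\pm$ act by unitriangular matrices, so $\rho_i(E(A))$ lies in the usual elementary group $E_n(A)$.

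\begin{thm}[Stabilization Principle]\label{stab}
For every $N\ge n$ there exist an integer $c_N\ge1$ and a nonzero finite \'etale $\Z[1/c_N]$-algebra $O_N$ with the following property. If $A$ is an $O_N$-algebra, $g\in G(A)$, and $\rho_i(g)\in E_N(A)$ for all $i$, then $g^{c_N}\in E(A)$.
\end{thm}

Put $H=(\SL_N)^l$ and $\rho=(\rho_1,\dots,\rho_l)\colon G\to H$. We shall show that $\rho$ has a retraction up to torsion. For the special linear group, the decomposition into motivic spheres which underlies the argument was obtained by Asok, Fasel, and Hopkins~\cite{AFH}. In the next three lemmas we work over the field $k=\overline\Q\subset\CC$.

Let $\mathcal D$ be the $\A^1$-localization of the derived category of Nisnevich sheaves of $\Q$-vector spaces on smooth $k$-schemes. Equivalently, $\mathcal D$ is the rational $S^1$-stable motivic homotopy category. Write $M(Y)$ for the object defined by a smooth scheme $Y$, and write $M(\Gm)=\Q\oplus\TT$. Morel's computation of maps between motivic spheres~\cite[Corollary~6.43]{Mo} and the equality $GW(k)=\Z$ give, for $a,b\ge0$,
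\begin{equation}\label{Morel}
\Hom_{\mathcal D}(\TT^{\otimes a},\TT^{\otimes b}[i])=0\ \text{ for }i>0,\qquad \End_{\mathcal D}(\TT^{\otimes a})=\Q.
\end{equation}
We call $\TT^{\otimes a}[i]$ a \emph{cell of level $i$}. A finite iterated extension of cells is called \emph{cellular}. The cone of a morphism of cellular objects is cellular.

Compose the functor from $\mathcal D$ to Voevodsky motives~\cite{CD} with Huber's realization~\cite{Hu}. We obtain a homological functor $\HH_*$ from compact objects of $\mathcal D$ to mixed Hodge structures with $\HH_*(M(Y))=\HH_*(Y(\CC),\Q)$. The homology of $\TT^{\otimes a}[i]$ is one-dimensional, of degree $a+i$ and weight $-2a$. The following argument is familiar from the theory of weight structures~\cite{Bo}.

\begin{lemma}\label{conservative}
A morphism of cellular objects which induces an isomorphism on $\HH_*$ is an isomorphism.
\end{lemma}

\begin{proof}
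Put $h_i=\bigoplus_a\operatorname{gr}^W_{-2a}\HH_{a+i}$. These functors form a homological functor, since $\operatorname{gr}^W$ is exact. On a cell of level $j$ the space $h_i$ is one-dimensional if $i=j$ and is zero otherwise.

Suppose that the cone $C$ of our morphism is nonzero. Write it as an iterated extension of the least possible number of cells. By~(\ref{Morel}), if a cell is attached directly after a cell of the same or greater level, then the extension of these two cells splits and they can be interchanged. So we may assume that the levels do not decrease. Then the cells of level $j$ form a direct sum $C_j$.

Let $i$ be the lowest level. The part of $C$ made of the cells of levels $i$ and $i+1$ is the cone of a morphism $\partial\colon C_{i+1}[-1]\to C_i$, and the cokernel of $h_i(\partial)$ is $h_i(C)=0$. Hence some matrix entry of $\partial$ is nonzero on homology. Comparing weights, we see that this entry is an endomorphism of a cell, and by~(\ref{Morel}) it is invertible. Row and column operations split it off from $\partial$. This removes two cells from $C$, a contradiction.
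\end{proof}

\begin{lemma}\label{split}
The morphism $M(\rho)\colon M(G)\to M(H)$ has a left inverse.
\end{lemma}

\begin{proof}
Each Bruhat cell of $G$ is isomorphic to $\A^m\times\Gm^l$ for some $m$, and its normal bundle is trivial by~\cite{Sw}. By homotopy purity~\cite{MV}, $M(G)$ is an iterated extension of objects $M(\Gm^l)\otimes\TT^{\otimes r}[r]$. Thus it is cellular.

Let $Q_j$ be the quadric $x_1y_1+\dots+x_jy_j=1$. It is an affine bundle over $\A^j\setminus0$, so $M(Q_j)=\Q\oplus\TT^{\otimes j}[j-1]$. By Suslin's theorem~\cite{Su2} there is a morphism $Q_j\to\SL_j$ with first row $(x_1,x_2,x_3^2,\dots,x_j^{j-1})$. On complex points this row is a map of degree $(j-1)!$ between homotopy $(2j-1)$-spheres. Therefore these morphisms, for $2\le j\le N$, give a basis of $\pi_*(\SL_N(\CC))\otimes\Q$. The rational homology of $\SL_N(\CC)$ is the exterior algebra on this space, so the product map $Q_2\times\dots\times Q_N\to\SL_N$ is an isomorphism on $\HH_*$. As $M(\SL_N)$ is cellular, Lemma~\ref{conservative} shows that it is a direct sum of cells. Hence so is $M(H)$.

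By Hodgkin's theorem~\cite{Ho}, the topological $K$-ring of $G(\CC)$ is generated by the classes of the $\rho_i$ in $K^1$. Applying the Chern character, we see that $\rho$ is surjective on rational cohomology and so is injective on $\HH_*$. A subspace of a vector space with a given basis projects isomorphically onto some coordinate subspace. Thus there is a sum $C$ of some of the cells of $M(H)$ such that $M(G)\to M(H)\to C$ is an isomorphism on $\HH_*$. By Lemma~\ref{conservative} it is an isomorphism.
\end{proof}

\begin{lemma}\label{retraction}
Let $\iota\in G(k[G])$ be the generic element. There exist a morphism of $k$-schemes $\psi\colon H\to G$ and integers $a,b\ge1$ such that $\bigl(\iota^{-a}\,\psi(\rho(\iota))\bigr)^b\in E(k[G])$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the motivic localization of $G$. It is a group object among Nisnevich sheaves of spaces. For a smooth affine $Y$, the group of homotopy classes $[Y,\mathcal G]$ equals $K_1^G(k[Y])$, see~\cite{AHW} and~\cite[Theorem~5.6]{St2}. In particular, the sheaf $\pi_0\mathcal G$ is trivial. The sheaves $\pi_i\mathcal G$ for $i\ge1$ are abelian, and by~\cite[Theorems~1.9 and~5.46]{Mo} they are strictly $\A^1$-invariant, i.\,e.\ their cohomology is $\A^1$-invariant.

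The classifying space $B\mathcal G$ is simply connected, so it can be represented by a presheaf of simplicial sets with trivial $1$-skeleton. Let $F$ be its Kan loop group, which is a model of $\mathcal G$. Let $\hat F$ consist of the group-like elements of the degreewise completion of $\Q[F]$ at the augmentation ideal. By Quillen~\cite[Part~I, \S3, and Appendix~A]{Q}, the homomorphism $F\to\hat F$ induces isomorphisms $\pi_iF\otimes\Q\cong\pi_i\hat F$, and the logarithm identifies $\hat F$ with the simplicial $\Q$-vector space of primitive elements. Both statements are natural, so they apply to presheaves.

Let $\mathcal G_\Q$ be the sheaf of spaces associated with $\hat F$. By the above it is the underlying space of a complex $\mathfrak g$ of sheaves of $\Q$-vector spaces. The homology sheaves $\pi_i\mathcal G\otimes\Q$ of $\mathfrak g$ are strictly $\A^1$-invariant, so $\mathfrak g$ is $\A^1$-local. Hence there are natural bijections of sets $[Y,\mathcal G_\Q]=\Hom_{\mathcal D}(M(Y),\mathfrak g)$. By Lemma~\ref{split},
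\begin{equation}\label{onto}
\rho^*\colon[H,\mathcal G_\Q]\to[G,\mathcal G_\Q]\quad\text{is surjective.}
\end{equation}

Next, $[Y,\mathcal G]\to[Y,\mathcal G_\Q]$ is a rationalization of nilpotent groups. Indeed, the Postnikov tower of $B\mathcal G$ is principal. Put $\Pi_j^r=\pi_j\operatorname{Map}(Y,\tau_{\le r}\mathcal G)$. Then $\Pi^0_j=1$, and for $r\ge1$ and $j\ge0$ we have exact sequences of groups
$$\Pi_{j+1}^{r-1}\to \HH^{r-j}_{\rm Nis}(Y,\pi_r\mathcal G)\to\Pi_j^r\to\Pi_j^{r-1}\to \HH^{r+1-j}_{\rm Nis}(Y,\pi_r\mathcal G),$$
where the second arrow has central image. The same holds for $\mathcal G_\Q$. Nisnevich cohomology commutes with tensoring by $\Q$ and vanishes in degrees above $\dim Y$. So the tower stabilizes at $[Y,\mathcal G]$ for $j=0$, and the claim follows by induction on $r$ from exactness of rationalization of nilpotent groups~\cite[Chapter~I]{HMR}. In particular, the kernel of $[Y,\mathcal G]\to[Y,\mathcal G_\Q]$ is torsion, and every element of the target has a positive power in the image.

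By~(\ref{onto}) the image of $\iota$ in $[G,\mathcal G_\Q]$ equals $\rho^*\psi'$ for some $\psi'$. A power $(\psi')^a$ comes from $[H,\mathcal G]=K_1^G(k[H])$, and hence from a morphism $\psi\colon H\to G$. The class of $\iota^{-a}\psi(\rho(\iota))$ in $K_1^G(k[G])$ vanishes in $[G,\mathcal G_\Q]$, so it has finite order.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{stab}$]
Take $\psi,a,b$ from Lemma~\ref{retraction}. Let $h$ be the generic element of $H$, and let $x(t)$ run over the elementary transvections with parameter $t$ in the factors of $H$. Since $K_1^G$ is $\A^1$-invariant on smooth $k$-algebras~\cite[Theorem~1.3]{St}, we have
$$\psi(h\,x(t))\,\psi(h)^{-1}\in E(k[H][t]).$$
Besides, $\psi(1)\in G(k)=E(k)$. The morphism $\psi$, these finitely many inclusions, and the inclusion of Lemma~\ref{retraction} are defined over a subring $O_N\subset k$ which is finite \'etale over some $\Z[1/c_N]$. We may assume that $ab$ divides $c_N$.

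Let $A$ be an $O_N$-algebra. Induction on the number of transvections shows that $\psi$ maps $E_N(A)^l$ into $E(A)$. Thus $\psi(\rho(g))\in E(A)$. Specializing $\iota$ to $g$, we get $g^{ab}\in E(A)$.
\end{proof}

\begin{cor}\label{detect}
Let $I$ be an ideal of a $\Q$-algebra $R$ and $g\in G(R[X],XIR[X])$. If all $\rho_i(g)$ vanish in the stable group $K_1(R[X],IR[X])$, then $g\in E(R[X],IR[X])$.
\end{cor}

\begin{proof}
For some $N$ all $\rho_i(g)$ lie in $E_N(R[X],IR[X])$. By Lemma~\ref{double} we may assume that $I=R$, and by Theorem~\ref{EtaleLG} that $R$ is strictly henselian. Then $R$ is an $O_N$-algebra, so Theorem~\ref{stab} and Corollary~\ref{torsion} apply.
\end{proof}

\section{Flat local-global principle}

We return to an arbitrary group $G$ satisfying condition~\ref{cond}. Let $e$ be the order of the centre of the simply connected group scheme of type $\Phi$. In the notation of section~\ref{stabilization}, put $c(\Phi,d)=e\,d\,c_{nd}$. This integer does not depend on the ring.

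\begin{thm}\label{LG}
Let $I$ be an ideal of $R$, let $S$ be a faithfully flat $R$-algebra, and let $g\in G(R[X],XR[X])$. Suppose that $g\in E(S[X],IS[X])$. Then $g\in E(R[X],IR[X])$ in each of the following cases:
\begin{enumerate}
\item $S$ is smooth over $R$;
\item $S$ is a projective $R$-module of finite rank $d$, and $c(\Phi,d)$ is invertible in $R$;
\item $S$ is a finitely presented $R$-algebra, and $R$ is a $\Q$-algebra;
\item $S$ is Noetherian, and $R$ is an excellent $\Q$-algebra.
\end{enumerate}
If $S$ is finitely presented and $R$ is arbitrary, then a positive power of $g$ lies in $E(R[X],IR[X])$.
\end{thm}

\begin{proof}
We leave item (4) to the end. The other hypotheses are stable under base change. By faithful flatness $g\in G(R[X],IR[X])$, so Lemma~\ref{double} allows us to assume that $I=R$. By Theorem~\ref{EtaleLG} we may also assume that $R$ is strictly henselian. This is legitimate for the last assertion too. Indeed, a power of $g$ which is elementary over $R_\m^\sh[X]$ is elementary over $R_\m[X]$, and hence over $R_s[X]$ for some $s\notin\m$; finitely many sets $\Spec R_s$ cover $\Spec R$, so there is a common exponent.

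In case (1) there is now a homomorphism of $R$-algebras $S\to R$, and we are done.

The group $G$ is now split. Let $\tilde G\to G$ be the simply connected covering of its derived group. Its kernel $\mu$ is central and is killed by $e$. Lift $g$ to an elementary element $\tilde g\in\tilde G(S[X])$. Dividing by $\tilde g(0)$, we may assume that $\tilde g(0)=1$. The two images of $\tilde g$ over $(S\otimes_RS)[X]$ differ by a point $z$ of $\mu$ with $z(0)=1$. Therefore $\tilde g^e$ descends to $R[X]$. If $e$ is invertible, then $\mu$ is \'etale, so $z=1$ and $\tilde g$ itself descends. Hence in (2), (3), and the last assertion we may assume that $G$ is a simply connected Chevalley group.

In case (2) choose a basis of $S$ over $R$. Restriction of scalars maps $E_n(S[X])$ into $E_{nd}(R[X])$. Up to a permutation of the basis, it takes $\rho_i(g)$ to $\diag(\rho_i(g),\dots,\rho_i(g))$. By the Whitehead lemma $\rho_i(g^d)\in E_{nd}(R[X])$ for all $i$. Since $R$ is strictly henselian and $c_{nd}$ is invertible, $R$ is an $O_{nd}$-algebra. Theorem~\ref{stab} gives $g^{dc_{nd}}\in E(R[X])$, and Corollary~\ref{torsion} gives $g\in E(R[X])$.

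A faithfully flat finitely presented algebra over a henselian local ring has a homomorphism to a nonzero finite free algebra~\cite[17.16.2 and 18.5.11]{EGA}. Thus (3) follows from (2).

For the last assertion apply (3) to $R\otimes\Q$. We see that $g$ is elementary over $R[1/s][X]$ for some integer $s\ge1$. By Lemma~\ref{known}(3), $g(s^LX)\in E(R[X])$ for some $L$. Let $Z$ be the centre of $K_1^G(R[X])$. By Theorem~\ref{poly} the function $a\mapsto\langle aX\rangle\otimes1$ from $\Z$ to $Z\otimes\Q$ is a polynomial. It vanishes on $s^L\Z$, so it is zero. Hence $\langle X\rangle$ has finite order.

It remains to prove (4), with an arbitrary ideal $I$. By Theorem~\ref{EtaleLG} we may assume that $R$ is local with maximal ideal $\m$. Localize $S$ at a prime minimal over $\m S$ and complete. Then $S$ is a complete local ring and $S/\m S$ is Artinian. Choose a coefficient field $K$ of $\hat R$. As the characteristic is zero, $K$ is contained in a coefficient field $K'$ of $S$. The completed tensor product $R'=\hat R\mathbin{\hat\otimes}_KK'$ is a complete Noetherian local ring, flat over $R$, with $R'/\m R'=K'$. The ring $S$ is finite over $R'$, and it is flat over $R'$ by the fibre criterion of flatness. By (3) we have $g\in E(R'[X],IR'[X])$.

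The homomorphism $R\to\hat R$ is regular by excellence, and $\hat R\to R'$ is regular by~\cite{An}. By Popescu's theorem~\cite{Po}, $R'$ is a filtered colimit of smooth $R$-algebras. They are faithfully flat because $R'$ is. So (1) completes the proof.
\end{proof}

The last paragraph of the proof also shows that, for an excellent ring of any characteristic, it suffices to check the hypothesis of the LGP over the completions at the maximal ideals. As in~\cite{BS,Bh}, the Swan--Weibel homotopy yields a graded version.

\begin{cor}
Let $A=R\oplus A_+$ be a nonnegatively graded ring with $A_0=R$, let $J$ be a homogeneous ideal, and let $g\in G(A,A_+)$. In cases \textup{(1)--(3)} of Theorem~\ref{LG}, if $g\in E(S\otimes_RA,S\otimes_RJ)$, then $g\in E(A,J)$.
\end{cor}

\begin{proof}
Let $\theta\colon A\to A[X]$ multiply elements of degree $i$ by $X^i$. Apply Theorem~\ref{LG} to $\theta(g)$, the ideal $J$, and the covering $A\to S\otimes_RA$. Then put $X=1$.
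\end{proof}

\section{Counterexamples}

In this section we show that neither hypothesis of Theorem~\ref{LG}(3) can be omitted.

\begin{thm}\label{sharp}
Let $G$ be a Chevalley group with an irreducible root system of rank at least $2$, and let $F$ be any field. There exist a regular algebra $R$ essentially of finite type over $F$, an ideal $I$, a faithfully flat $R$-algebra $S$, and $g\in G(R[X],XR[X])$ such that
$$g\in E(S[X],IS[X])\quad\text{but}\quad g\notin E(R[X],IR[X]).$$
If $\operatorname{char}F=p>0$, then $S$ can be chosen free of rank $p$ over $R$.
\end{thm}

By Lemma~\ref{double} this also gives counterexamples to the absolute principle over $D(R,I)$.

We may assume that $G$ is simply connected. Indeed, suppose that the image of $g$ under a central isogeny lies in the relative elementary subgroup. Then $g=zh$, where $h\in E(R[X],IR[X])$ and $z$ is in the kernel of the isogeny. Since $R$ is reduced, $z$ is constant. Hence $z=h(0)^{-1}$ and $g\in E(R[X],IR[X])$.

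Let $J$ be an ideal of a ring $A$. By Lemma~\ref{double}, $E(A)/E(A,J)$ is a central extension of $E(A/J)$. Fix a root $\alpha$. For units $v,w$ of $A/J$ let $\sigma(v,w)\in G(A,J)/E(A,J)$ be the commutator of lifts of $\alpha^\vee(v)$ and $\alpha^\vee(w)$ to this extension. It is functorial and bimultiplicative. Put $\nu_i=\sum_\lambda\lambda(\alpha^\vee)^2>0$, where $\lambda$ runs over the weights of $\rho_i$ with multiplicities. By~\cite[Lemma~8.3]{Mil},
\begin{equation}\label{symbol}
\rho_i(\sigma(v,w))=\partial\{v,w\}^{\pm\nu_i},
\end{equation}
where $\{v,w\}$ is the Steinberg symbol and $\partial$ is the second map in the exact sequence $K_2(A)\to K_2(A/J)\to K_1(A,J)$.

\begin{lemma}\label{machine}
Let $I$ be an ideal of a regular ring $R$, and let $v,w$ be units of $(R/I)[X]$ with $v(0)=1$. Then $\sigma(v,w)$ has a representative $g\in G(R[X],XIR[X])$. If $\{v,w\}^{\nu_1}\ne1$, then $g\notin E(R[X],IR[X])$.
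\end{lemma}

\begin{proof}
If $y\in E(R[X])$ lifts $\alpha^\vee(v)$, then so does $y(X)y(0)^{-1}$. This lift gives the required representative. If $\sigma(v,w)=1$, then by~(\ref{symbol}) the element $\{v,w\}^{\nu_1}$ comes from $K_2(R[X])=K_2(R)$. It is then equal to its value at $X=0$, which is $1$.
\end{proof}

In characteristic zero we need a flat algebra which kills a differential form. We obtain it from the Frobenius maps for all primes at once, as in the construction of big Cohen--Macaulay algebras in~\cite{ASch}. Such algebras were used to distinguish fpqc and fppf coverings by Andr\'e and Fiorot~\cite{AF}. Differentials below are taken over $\Q$.

\begin{lemma}\label{form}
Let $\operatorname{char}F=0$ and $V=F[x,y]_{(x,y)}$. There exists a faithfully flat $V$-algebra $\Lambda$ such that $x^4y^5\,dx\in(x^5,y^6)\,\Omega^1_\Lambda$.
\end{lemma}

\begin{proof}
For an odd prime $p$ let $\Lambda_p=\mathbb F_p[x_0,y_0,z_0]/(z_0^5-x_0^5-y_0^5)$. Put $x=x_0^p$, $y=y_0^p$, and $z=z_0^p$. The ring $\Lambda_p$ is free of positive rank over $\mathbb F_p[x,y]$. The element $z^4$ is a multiple of a form in $x_0,y_0$ of degree at least $4p-4\ge3p-1$, so it lies in $(x_0^p,y_0^{2p})$. Thus there are $a,b\in\Lambda_p$ with
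\begin{equation}\label{Fermat}
z^5=x^5+y^5,\qquad z^4=ax+by^2.
\end{equation}
The ring $\prod_p\Lambda_p/\bigoplus_p\Lambda_p$ is a $\Q$-algebra. Let $\Lambda'$ be its tensor product with $F$. It contains elements satisfying~(\ref{Fermat}), and $x,y$ is a regular sequence in $\Lambda'$ generating a proper ideal. Consequently, $\Lambda'/(x,y)^j$ is free over $V/(x,y)^j$ for every $j$. The $(x,y)$-adic completion $\Lambda$ of $\Lambda'$ is then flat over $V$ by~\cite[Tag~0912]{Stacks}. It is faithfully flat, since it maps onto $\Lambda'/(x,y)\ne0$.

Put $\omega_1=x\,dz-z\,dx$ and $\omega_2=z\,dy-y\,dz$. The first equation of~(\ref{Fermat}) and its consequence $z^4dz=x^4dx+y^4dy$ give
$$z^4\omega_1=y^4(x\,dy-y\,dx),\qquad x^4\omega_1=y^4\omega_2.$$
Using the second equation, we get
$$x^5y^4\,dy-x^4y^5\,dx=(ax+by^2)\,x^4\omega_1=ax^5\omega_1+by^6\omega_2,$$
which proves the lemma.
\end{proof}

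\begin{proof}[Proof of Theorem~$\ref{sharp}$]
Suppose that $\operatorname{char}F=p>0$. Choose $q=p^r>\nu_1$ and put
$$R_j=F[w^{\pm1/p^j},t],\qquad I=t^qR_0,\qquad v=1+tX.$$
In the ring $C=F[t,X]/(t^q)$ we have $v^q=1$ and $v^{\nu_1}\ne1$. By the fundamental theorem of $K$-theory, multiplication by $w$ embeds $K_1(C)$ into $K_2(C[w^{\pm1}])$. So $\{v,w\}^{\nu_1}\ne1$, and Lemma~\ref{machine} gives an element $g\notin E(R_0[X],IR_0[X])$. Over $R_r$ we have $\sigma(v,w)=\sigma(v^q,w^{1/q})=1$. Let $j<r$ be the largest index such that $g\notin E(R_j[X],IR_j[X])$. Then $R=R_j$ and $S=R_{j+1}$ are as required.

Suppose that $\operatorname{char}F=0$. Let $C$ be a $\Q$-algebra, and let $B=C\oplus J$ be a split extension with $J^2=0$. By Maazen and Stienstra~\cite{MS}, the kernel of $K_2(B)\to K_2(C)$ is isomorphic to $\ker(\Omega^1_B\to\Omega^1_C)/dJ$. For $j\in J$ and a unit $w$ of $C$, the symbol $\{1+j,w\}$ corresponds to $\pm j\,dw/w$. Give $J$ degree $1$. The part of $\Omega_B^1/dJ$ of degree $1$ is identified with $J\otimes_C\Omega^1_C$ by the rules $j\,dc\mapsto j\otimes dc$ and $c\,dj\mapsto-j\otimes dc$. Thus $\{1+j,w\}$ is trivial if $j\otimes dw=0$, and has infinite order otherwise.

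Take $V$ and $\Lambda$ from Lemma~\ref{form} and put
$$R=V[t],\quad S=\Lambda[t],\quad I=(t^2,tx^5,ty^6),\quad v=1+tXx^4y^5,\quad w=1+x.$$
The rings $(R/I)[X]$ and $(S/IS)[X]$ have the above form, with $C=V[X]$ and $C=\Lambda[X]$ respectively, and $J\cong C/(x^5,y^6)$. The element $(v-1)\otimes dw$ is the class of $Xx^4y^5\,dx$ in $\Omega^1_C/(x^5,y^6)\Omega^1_C$.

For $C=V[X]$ this class is nonzero, as one sees by applying $\partial/\partial x$. So Lemma~\ref{machine} gives an element $g\notin E(R[X],IR[X])$. For $C=\Lambda[X]$ the class is zero by Lemma~\ref{form}. By~(\ref{symbol}) all $\rho_i(g)$ vanish in $K_1(S[X],IS[X])$, and Corollary~\ref{detect} shows that $g\in E(S[X],IS[X])$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abe} E.~Abe, \emph{Whitehead groups of Chevalley groups over polynomial rings}, Comm. Algebra \textbf{11} (1983), 1271--1307.
\bibitem{An} M.~Andr\'e, \emph{Localisation de la lissit\'e formelle}, Manuscripta Math. \textbf{13} (1974), 297--307.
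\bibitem{AF} Y.~Andr\'e, L.~Fiorot, \emph{On the canonical, fpqc, and finite topologies on affine schemes. The state of the art}, arXiv:1912.04957.
\bibitem{ACR} H.~Apte, P.~Chattopadhyay, R.~Rao, \emph{A local global theorem for extended ideals}, J. Ramanujan Math. Soc. \textbf{27} (2012).
\bibitem{AS} H.~Apte, A.~Stepanov, \emph{Local-global principle for congruence subgroups of Chevalley groups}, Cent. Eur. J. Math. \textbf{12} (2014), 801--812.
\bibitem{ASch} M.~Aschenbrenner, H.~Schoutens, \emph{Lefschetz extensions, tight closure, and big Cohen--Macaulay algebras}, arXiv:math/0411349.
\bibitem{AFH} A.~Asok, J.~Fasel, M.~Hopkins, \emph{Localization and nilpotent spaces in $\A^1$-homotopy theory}, arXiv:1909.05185.
\bibitem{AHW} A.~Asok, M.~Hoyois, M.~Wendt, \emph{Affine representability results in $\A^1$-homotopy theory II}, Geom. Topol. \textbf{22} (2018), 1181--1225.
\bibitem{BS} R.~Basu, M.~K.~Singh, \emph{Quillen--Suslin theory for classical groups: revisited over graded rings}, Contemp. Math. \textbf{751} (2020), 5--18.
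\bibitem{Bh} C.~Bhaumik, \emph{Graded version of local-global principle for Steinberg and Chevalley groups}, arXiv:2611.23853.
\bibitem{Bo} M.~Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes}, J. K-Theory \textbf{6} (2010), 387--504.
\bibitem{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem{SGA} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes (SGA 3)}, Lecture Notes in Math. 151--153, Springer, 1970.
\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV$_4$}, Publ. Math. IH\'ES \textbf{32} (1967).
\bibitem{GMV} F.~Grunewald, J.~Mennicke, L.~Vaserstein, \emph{On symplectic groups over polynomial rings}, Math. Z. \textbf{206} (1991), 35--56.
\bibitem{HMR} P.~Hilton, G.~Mislin, J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.
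\bibitem{Ho} L.~Hodgkin, \emph{On the $K$-theory of Lie groups}, Topology \textbf{6} (1967), 1--36.
\bibitem{Hu} A.~Huber, \emph{Realization of Voevodsky's motives}, J. Algebraic Geom. \textbf{9} (2000), 755--799; corrigendum, \textbf{13} (2004), 195--207.
\bibitem{vdK} W.~van der Kallen, \emph{Descent for the $K$-theory of polynomial rings}, Math. Z. \textbf{191} (1986), 405--415.
\bibitem{MS} H.~Maazen, J.~Stienstra, \emph{A presentation for $K_2$ of split radical pairs}, J. Pure Appl. Algebra \textbf{10} (1978), 271--294.
\bibitem{Mil} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Princeton Univ. Press, 1971.
\bibitem{Mo} F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.
\bibitem{MV} F.~Morel, V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.
\bibitem{PS} V.~Petrov, A.~Stavrova, \emph{Elementary subgroups of isotropic reductive groups}, St. Petersburg Math. J. \textbf{20} (2009), 625--644.
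\bibitem{Po} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.
\bibitem{Q} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. \textbf{90} (1969), 205--295.
\bibitem{Qpatch} D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976), 167--171.
\bibitem{RS} R.~Rao, S.~Sharma, \emph{Homotopy and commutativity principle}, arXiv:1703.08292.
\bibitem{Stacks} \emph{The Stacks project}, \texttt{stacks.math.columbia.edu}.
\bibitem{St} A.~Stavrova, \emph{Homotopy invariance of non-stable $K_1$-functors}, J. K-Theory \textbf{13} (2014), 199--248; arXiv:1111.4664.
\bibitem{St2} A.~Stavrova, \emph{$\A^1$-invariance of non-stable $K_1$-functors in the equicharacteristic case}, Indag. Math. \textbf{33} (2022); arXiv:1912.05424.
\bibitem{Stein} M.~Stein, \emph{Relativizing functors on rings and algebraic $K$-theory}, J. Algebra \textbf{19} (1971), 140--152.
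\bibitem{Step} A.~Stepanov, \emph{Non-Abelian $K$-theory for Chevalley groups over rings}, Zap. Nauchn. Sem. POMI \textbf{423} (2014), 244--263.
\bibitem{Su} A.~Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR-Izv. \textbf{11} (1977), 221--238.
\bibitem{Su2} A.~Suslin, \emph{On stably free modules}, Math. USSR-Sb. \textbf{31} (1977), 479--491.
\bibitem{SK} A.~Suslin, V.~Kopeiko, \emph{Quadratic modules and the orthogonal group over polynomial rings}, J. Soviet Math. \textbf{20} (1982), 2665--2691.
\bibitem{Sw} R.~Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. \textbf{237} (1978), 111--120.
\bibitem{Wei} C.~Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_*$}, Lecture Notes in Math. 854, Springer, 1981, 466--493.
\end{thebibliography}
\end{document}
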